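# Free spins far below the Fermi energy in strongly correlated two dimensional electron systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Starting from the Hamiltonian, we show that the spins of a strongly correlated two dimensional electron system behave as free moments far below the Fermi energy. With Coulomb interactions, the free-spin magnetization curve holds whenever the temperature or the Zeeman energy is much larger than $E_F r_s^{-1/2}$, up to logarithms. The bound is uniform in the system size and allows for a gate and for weak disorder. It implies an entropy of at least $\ln 2-o(1)$ per electron, and a sum rule showing that heating lowers the interaction energy at some couplings. No crystal or spin Hamiltonian is assumed. The principal input is the recent proof that the triangular lattice minimizes every classical Gaussian pair energy.

&nbsp;

Spivak, Kravchenko, Kivelson, and Gao (2010) trace the large temperature and parallel field dependences of dilute two dimensional (2D) electron systems to the Pomeranchuk effect. At large $r_s$, the ratio of potential to kinetic energy, the electrons are taken to form a Wigner crystal whose exchange energy is far below the Fermi energy $E_F$. The spins then carry entropy $\ln 2$ and polarize in a weak field. Both heating and a field therefore favor the crystal over the Fermi liquid.

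This argument assumes a crystal, and assumes that electrons change places only by tunneling within it. To our knowledge, its conclusion about the spins has not been derived from the Hamiltonian of a macroscopic system. One obstacle is that $E_F$ is smaller than the zero-point energy by a factor $\sqrt{r_s}$. Even an exact calculation of the energy through harmonic order would say nothing about the spins.

Here we derive that conclusion by bounding the energy cost of a spin flip directly. The flipped electron is identified through the positions of many other electrons, so that selecting it costs little kinetic energy. Section I states the results, Sec. II proves them, and Sec. III compares them with earlier work.

## I. Signatures of non-Fermi liquid behavior at large $r_s$

### A. The model

Let $\Lambda$ be the triangular lattice with the electron density $n$ and spacing $a$. We set $a=k_B=1$ and place $N=M^2$ spin-1/2 electrons on the torus $\mathbb R^2/M\Lambda$, with

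$$
H=\sum_i\frac{p_i^2}{2m^*}+U(X)+\sum_iW(x_i)-h\sum_i\sigma_i^z .
$$

Here $h=g\mu_BB_\parallel/2$, $W$ is a disorder potential, and $X$ is the configuration extended periodically to the plane. With a gate at distance $d\in(0,\infty]$, the pair interaction is

$$
\frac{e^2}{r}-\frac{e^2}{\sqrt{r^2+4d^2}}=\int_0^\infty w(t)e^{-tr^2}dt,\qquad w(t)=\frac{e^2(1-e^{-4d^2t})}{\sqrt{\pi t}} .
$$

For a function $\psi$ of the squared distance $u$, write

$$
[\psi]_X=\frac1N\sum_{i=1}^N\ \sum_{x\in X,\,x\ne x_i}\psi(|x-x_i|^2),\qquad G_t(X)=[e^{-tu}]_X .
$$

The interaction energy, including the neutralizing charge, is the Ewald sum

$$
U(X)=\frac N2\int_0^\infty w(t)\Big[G_t(X)-\frac{\pi n}{t}\Big]dt .
$$

The energy scales and the dimensionless coupling are

$$
E_F=\frac{\pi\hbar^2n}{m^*},\qquad V_0=\frac{e^2}{a}\min\Big(1,\frac{d^2}{a^2}\Big),\qquad \Gamma=\frac{V_0}{E_F},\qquad \Omega=E_F\sqrt\Gamma .
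$$

For $d\ge a$, $\Gamma=(\sqrt3/2\pi)^{1/2}r_s$, and $\Omega$ is the scale of the zero-point energy.

### B. Spin magnetization

Let $P=N^{-1}\sum_i\langle\sigma_i^z\rangle$ be the polarization in the Gibbs state.

**Theorem.** *There are numerical constants $C,b\geq1$ with the following property. If $\Gamma\ge3$, $N\ge25\sqrt\Gamma$, $|W|\le\Omega$, $0<T\le\Omega$, and $h\ge0$, then*

$$
\Big|P-\tanh\frac hT\Big|\le\lambda\Big(1+\frac{E_F}{T+h}\Big),\qquad \lambda=C\,\frac{(\ln\Gamma)^b}{\sqrt\Gamma}. \tag{1}
$$

The constants do not depend on $N$, $d$, or $W$. In particular, (1) survives the limits $N\to\infty$ and $T\to0$. The ground state is nearly polarized as soon as $h\gg\lambda E_F$, whereas an ideal Fermi gas has $P=h/E_F$ for $h\le E_F$.

### C. Entropy

Let $f(T,h)$ and $s(T,h)$ be the free energy and entropy per electron, and set $\Delta=4\lambda E_F\ln\Gamma$. Note that $\Delta/E_F\to0$ as $\Gamma\to\infty$.

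**Corollary 1.** *Under the same conditions, for $h\le E_F\ln\Gamma$,*

$$
\Big|f(T,h)-f(T,0)+T\ln\cosh\frac hT\Big|\le\Delta . \tag{2}
$$

*For $T\le E_F$,*

$$
s(T,0)\ \ge\ \frac{f(0,0)-f(T,0)}{T}\ \ge\ \ln2-\frac{3\Delta}{T}. \tag{3}
$$

The system therefore cannot be a degenerate Fermi liquid anywhere in the range $\Delta\ll T\ll E_F$.

### D. The Pomeranchuk effect

Take $W=h=0$, and vary $\Gamma$ by varying $e^2$ at fixed $n$, $d$, and $m^*$. Let $v(\Gamma,T)=\langle U\rangle/N$.

**Corollary 2.** *For $0<T\le E_F$ and $\Gamma_1\ge3$,*

$$
\limsup_{N\to\infty}\int_0^{\Gamma_1}\big[v(\Gamma,T)-v(\Gamma,0)\big]\frac{d\Gamma}{\Gamma}\ \le\ -T\ln2+\frac{\pi^2T^2}{6E_F}+3\Delta(\Gamma_1). \tag{4}
$$

For $T\le E_F/5$ and $\Delta(\Gamma_1)\le T/100$, the right side is below $-T/3$. Thus there are couplings at which *heating moves the interaction energy toward that of the perfect triangular crystal*. The integrated effect is at least linear in $T$, whereas a Fermi liquid would give a term of order $T^2$.

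## II. Theoretical considerations

Below, $c$ and $C$ denote positive numerical constants. We write $A\lesssim B$ for $A\le C(\ln\Gamma)^CB$.

### A. The classical problem

We use the following result.

**Universal optimality** (OpenAI, 2026, Theorem 1.1, Gaussian case). *For every $t>0$ and every periodic configuration $X$ with the density of $\Lambda$, one has $G_t(X)\ge G_t(\Lambda)$.*

This was conjectured by Cohn and Kumar (2007). The proof is computer assisted and appears in a preprint, whose authors report a Lean formalization. We rely on it as stated.

The passage from Gaussians to Coulomb energies follows Petrache and Serfaty (2020). Since $w\ge0$, and $w(t)\ge cV_0t^{-1/2}$ for $t\ge1$,

$$
\varepsilon(X)\equiv\frac{U(X)-U(\Lambda)}{NV_0}\ \ge\ c\int_1^\infty\big|G_t(X)-G_t(\Lambda)\big|\frac{dt}{\sqrt t}. \tag{5}
$$

### B. The excess potential energy

**Lemma 1.** $\langle\varepsilon(X)\rangle\lesssim\Gamma^{-1/2}$.

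*Proof.* As a trial state, put a spin-up electron at each site of $\Lambda$, in a smooth radial orbital supported within $\ell=\Gamma^{-1/4}/4$ of the site. The orbitals are disjoint, so there is no exchange term. The kinetic energy per electron is at most $CE_F/\ell^2\le C\Omega$.

The relative displacement $z$ of two electrons has mean zero and $|z|\le2\ell\le1/2$. By Taylor's theorem, for $R\in\Lambda\setminus\{0\}$ the mean of $e^{-t|R+z|^2}$ differs from $e^{-t|R|^2}$ by at most $C\ell^2te^{-t|R|^2/8}$. The sum over $R$ is at most $C\ell^2e^{-t/16}$. Because $w(t)\le CV_0t^{-1/2}(1+t)$, the excess interaction energy per electron is at most $CV_0\ell^2\le C\Omega$. Hence

$$
Nf\le U(\Lambda)-Nh+CN\Omega .
$$

In the Gibbs state, let $E_{\rm kin}$ and $S$ be the total kinetic energy and entropy. The variational principle for free fermions gives

$$
E_{\rm kin}-TS\ \ge\ E_{\rm kin}-\Omega S\ \ge\ -\Omega\ln(Z_1^N/N!),
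$$

where $Z_1\le CN\sqrt\Gamma$ is the one-particle partition function at temperature $\Omega$. Therefore

$$
Nf\ge\langle U\rangle-Nh-CN\Omega\ln\Gamma .
$$

Comparing the two bounds and using $\Omega/V_0=\Gamma^{-1/2}$ proves the lemma. ∎

### C. The distribution of interelectron distances

The squared lengths in $\Lambda$ are integers. As in linear programming bounds for energies, we exploit this with test functions that have double zeros at the integers. Fix a small numerical constant $\delta>0$.

**Lemma 2.**

$$
\big\langle[(u-1)^2\,1_{u\le3/2}]_X\big\rangle\lesssim\Gamma^{-1/2},\qquad 6-\big\langle[1_{|u-1|\le\delta}]_X\big\rangle\lesssim\Gamma^{-1/2}.
$$

*Proof.* Let $K=\lceil\ln\Gamma\rceil+1$, and define

$$
B(u)=\prod_{k=2}^K\frac{k-u}{k+u},\qquad \psi_j(u)=(u-1)^j\,\frac{e^{-u}B(u)^2}{(1+u)^4},\qquad j=0,1,2 .
$$

The rational function $R_j=e^u\psi_j$ has no poles in $\mathrm{Re}\,u>-1$ and is $O(u^{-2})$ at infinity. On the imaginary axis, $|B|=1$ and $|B'|\le2\ln K$. Fourier inversion gives $R_j(u)=\int_0^\infty r_j(t)e^{-tu}dt$, with

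$$
(1+t)|r_j(t)|\le\frac1{2\pi}\int\big(|R_j(iy)|+|R_j'(iy)|\big)dy\lesssim1 .
$$

Thus $\psi_j(u)=\int_1^\infty r_j(t-1)e^{-tu}dt$ with $|r_j(t-1)|\lesssim t^{-1/2}$. By (5),

$$
\big|[\psi_j]_X-[\psi_j]_\Lambda\big|\lesssim\varepsilon(X).
$$

The function $\psi_j$ vanishes at $u=2,\dots,K$ and satisfies $|\psi_j|\le e^{-u}(1+u)^{-2}$ for $u\geq0$. So $[\psi_j]_\Lambda=6\psi_j(1)+O(e^{-K})$, and Lemma 1 yields

$$
\big|\langle[\psi_j]_X\rangle-6\psi_j(1)\big|\lesssim\Gamma^{-1/2}. \tag{6}
$$

On $[0,3/2]$ we have $B\ge B(3/2)\ge cK^{-3}$, since the product telescopes. Hence $(u-1)^21_{u\le3/2}\lesssim\psi_2(u)$ for all $u\ge0$, and (6) with $j=2$ gives the first claim.

For the second, choose $\psi=\alpha_0\psi_0+\alpha_1\psi_1$ with $\psi(1)=1$ and $\psi'(1)=0$. The coefficients, and $|\psi''|$ on $[1/2,3/2]$, are $\lesssim1$. It follows that

$$
\psi\le1_{|u-1|\le\delta}+A\psi_2\quad\text{on }[0,\infty),\qquad A\lesssim1 .
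$$

For $|u-1|\le\delta$ this is Taylor's theorem. Elsewhere it follows from $|\psi_j|\le\delta^{j-2}\psi_2$. Now apply (6). ∎

### D. Crystalline patches

Let $Q$ be the least integer with $4^Q\ge\sqrt\Gamma$, and set

$$
\tau=\frac1{100},\qquad \eta=\frac{\tau}{10(Q+1)} .
$$

Then $Q\lesssim1$ and $\eta^{-1}\lesssim1$. We identify the plane with $\mathbb C$. Let $\Lambda_L$ be the hexagon of sites of $\Lambda$ within $L$ steps of the origin.

Call electron $i$ **$k$-rigid** if there are a unit complex number $\omega_*$ and electrons $z_p\in X$, $p\in\Lambda_{2^k}$, such that:

- $z_0=x_i$ and $|z_p-x_i-\omega_*p|\le\eta$;
- each $z_p$ is at least $0.9$ from every other electron.

A $k$-rigid electron is also $j$-rigid for $j<k$. Let $\nu_k$ be the mean fraction of electrons that are not $k$-rigid.

**Lemma 3.** $\nu_k\lesssim4^k\Gamma^{-1/2}$ *for* $0\le k\le Q$.

*Proof.* **Counting defects.** Call a pair a *bond* if $|u-1|\le\delta$, and a *flaw* if $u\le3/2$ and it is not a bond. Let $n_b$ and $n_f$ be their numbers on the torus. An electron is *regular* if it belongs to no flaw. It is *perfect* if it is regular and has six bonds to regular electrons.

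A regular electron is at least $\sqrt{1-\delta}\geq0.9$ from all others. Two regular electrons bonded to a third therefore subtend an angle of at least $60^\circ-O(\delta)$ there. So no electron has more than six bonds to regular electrons. There are at most $2n_f$ irregular electrons, and hence at most $12n_f$ bonds with exactly one irregular end.

To count bonds with two irregular ends, tile the torus by rhombi of side $1/4$, and let $m_c$ be the number of irregular electrons in tile $c$. There are at most $C\sum_cm_c^2$ such bonds. This is at most $Cn_f$, since two electrons in one tile form a flaw.

Thus at least $n_b-Cn_f$ bonds join regular electrons, and the number of imperfect electrons is at most $6N-2n_b+Cn_f$. By Lemma 2, its mean is $\lesssim N\Gamma^{-1/2}$.

The six neighbors of a perfect electron are spaced by angles $60^\circ+O(\delta)$. Consecutive neighbors are regular and have $u=1+O(\delta)$, so they are bonded. A seventh bonded neighbor would form a flaw with one of the six. A perfect electron is therefore surrounded by exactly six triangles of bonds, one on each side of each of its bonds.

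**Building a patch.** This step adapts the reference configurations of Theil (2006). Put $L=2^k$, and let $S_i$ be the sum of $(u-1)^2$ over bonds within distance $2L$ of $x_i$. Suppose that every electron in this disk is perfect and that $S_i\le c\eta^2/(k+1)$. We show that $i$ is $k$-rigid.

We construct, by induction on $\ell\le L$, an injective map $p\mapsto z_p$ on $\Lambda_\ell$ that takes lattice triangles to bond triangles of the same orientation. Start from $z_0=x_i$ and its six neighbors.

Given the map on $\Lambda_\ell$, it extends uniquely to the six triangles around each boundary site $p$, because $z_p$ is perfect. Each new site adjoins either one boundary site or two adjacent ones. In the latter case the two extensions agree, because a bond has only one triangle on a given side. This defines the map on $\Lambda_{\ell+1}$.

Every triangle of $\Lambda_{\ell+1}$ has a vertex in $\Lambda_\ell$, where the map is injective. So each bond triangle is used at most three times, and the piecewise affine interpolation $\varphi$ obeys

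$$
\int\mathrm{dist}^2(\nabla\varphi,SO(2))\le CS_i .
$$

We now use the rigidity theorem of Friesecke, James, and Müller (2002). For $\varphi\in H^1$ on a bounded Lipschitz domain, it provides a rotation $\omega_*$ with

$$
\|\nabla\varphi-\omega_*\|_2\le C\|\mathrm{dist}(\nabla\varphi,SO(2))\|_2,
$$

where $C$ is unchanged by dilating the domain. The function $z_p-\omega_*p$ thus has lattice Dirichlet energy at most $CS_i$. The electrical resistance between two sites of a hexagon of radius at most $L$ is at most $C\ln 2L$. Therefore

$$
|z_p-x_i-\omega_*p|^2\le C(k+1)S_i\le\eta^2 .
$$

This proves injectivity on $\Lambda_{\ell+1}$ and closes the induction. The same estimate on $\Lambda_L$ shows that $i$ is $k$-rigid.

**Counting patches.** Regular electrons are $0.9$-separated, so each imperfect electron lies within $2L$ of at most $CL^2$ of them. Likewise, each bond contributes to $S_i$ for at most $CL^2$ regular electrons. The defect count, Lemma 2, and Markov's inequality give $\nu_k\lesssim L^2\Gamma^{-1/2}$. ∎

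### E. Labeling an electron without localizing it

Selecting an electron by a fixed function of its own position costs kinetic energy of order $E_F$. We select it instead by the site it occupies in a lattice fitted to its surroundings. A fit to $4^j$ electrons responds weakly to each of them, which reduces the cost by a factor $4^{-j}$. The definition below automatically uses the largest patch available.

For a point $y$ of the torus and $|\omega|=1$, define the misfit on scale $2^k$ by

$$
\mu_k(y,\omega)^2=\frac1{|\Lambda_{2^k}|}\sum_{p\in\Lambda_{2^k}}\min\Big\{\mathrm{dist}(y+\omega p,X),\frac14\Big\}^2 .
$$

Since $M\ge2^{Q+1}+1$, the sites $y+\omega p$ are at least a unit apart on the torus for $k\le Q$. Each electron therefore affects at most one term. Consequently, *at every configuration*, $\mu_k$ is Lipschitz in the $2N$ electron coordinates with constant $|\Lambda_{2^k}|^{-1/2}\le2^{-k}$.

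Let $d_i(y)$ be the distance from $y$ to the nearest electron other than $i$. For $0\le l\le Q$, define

$$
\begin{aligned}
\beta_i(y)&=|y-x_i|+\big(\tfrac12-d_i(y)\big)_+,\\
Y_l(y,\omega)&=\max\Big\{\beta_i(y),\ \max_{0\le k\le l}\big[\mu_k(y,\omega)+3(k+1)\eta\big]\Big\}-6l\eta,\\
\Theta_i(y)&=\Big(\tau-\min_{l,\omega}Y_l(y,\omega)\Big)_+,\qquad
\chi_i(y)=\frac{\Theta_i(y)}{\max(\|\Theta_i\|,\ \tau^2/10)} .
\end{aligned}
$$

The norm is that of $L^2(dy)$. The *labels* $\chi_i$ are Lipschitz in the electron coordinates, and are permuted when the electrons are permuted. We write $\nabla$ for the gradient in all $2N$ coordinates.

**Lemma 4.**

(a) *For given $X$ and $y$, at most one $\chi_i(y)$ is nonzero.*

(b) *$\|\chi_i\|\le1$, with equality if $i$ is $0$-rigid.*

(c) *For almost every $X$, $\int|\nabla\chi_i|^2dy\le C$. If $i$ is $j$-rigid with $j\leq Q$, the bound improves to $C4^{-j}$.*

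*Proof.* (a) If $\Theta_i(y)>0$, then $\beta_i<2\tau$. So $x_i$ is within $2\tau$ of $y$, and every other electron is farther than $1/2-2\tau$.

(b) If $i$ is $0$-rigid and $|y-x_i|\le\tau/4$, then $Y_0(y,\omega_*)\le\tau/4+4\eta\le0.65\tau$. Hence $\|\Theta_i\|>\tau^2/10$.

(c) The function $\Theta_i$ is supported in a disk of radius $2\tau$. The normalization enlarges the $L^2(dy)$ norm of each derivative by at most $10/\tau^2$. Also, $|\nabla\Theta_i|\le2$ always. It thus suffices to prove $|\nabla\Theta_i|\le2^{-j}$ when $i$ is $j$-rigid.

Suppose that $Y_l(y,\omega)<2\tau$, and set $\rho=|y-x_i|$. Then $\beta_i<3\tau$, and $\mu_k<3\tau$ for $k\le l$. Since $x_i$ is isolated, $\beta_i=\rho$.

Let $r_k$ be the root mean square of $|p|$ over $\Lambda_{2^k}$. The $m$th shell has $6m$ sites with $\sqrt3m/2\le|p|\le m$. Hence $(9/28)4^k\le r_k^2\le4^k$, so $r_k$ increases with $k$ and $r_k\ge2^{k-1}$.

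We claim that, after multiplying $\omega_*$ by a suitable sixth root of unity,

$$
|\mu_k-\zeta_k|\le\eta\quad\text{for }k\le\min(j,l),\qquad \zeta_k^2=\rho^2+|\omega-\omega_*|^2r_k^2 . \tag{7}
$$

Since $\mu_0<3\tau$, some electron lies within $8\tau$ of $y+\omega$, and hence within $11\tau$ of $x_i+\omega$. That electron is within $2\sin15^\circ+11\tau+\eta<0.9$ of one of the six neighbors $z_p$, so it coincides with that neighbor. We may therefore arrange $|\omega-\omega_*|<12\tau$. This establishes, for $k=0$, the condition

$$
\rho+2^k|\omega-\omega_*|\le1/5 . \tag{8}
$$

Whenever (8) holds, $z_p$ is the electron nearest to $y+\omega p$ and is within $1/4$ of it, for all $p\in\Lambda_{2^k}$. The distance differs by at most $\eta$ from $|y-x_i+(\omega-\omega_*)p|$. Since $\sum p=0$, taking the root mean square gives (7) at level $k$. In turn, (7) gives

$$
2^k|\omega-\omega_*|\le2\zeta_k\le6.2\tau,
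$$

which implies (8) at level $k+1$. This proves the claim.

There are now two cases.

*If $l<j$*, then (7) gives $Y_l(y,\omega)\ge\rho+2\eta-3l\eta$. On the other hand, $\mu_k(y,\omega_*)\le\rho+\eta$ for $k\le j$, so $Y_j(y,\omega_*)\le\rho+4\eta-3j\eta$. The pair $(l,\omega)$ therefore loses to $(j,\omega_*)$ in the minimum, by at least $\eta$.

*If $l\ge j$*, then $\rho\le\zeta_k\le\zeta_j$ for $k<j$, and (7) gives

$$
\max\{\beta_i,\ \mu_k+3(k+1)\eta\}\le\mu_j+3(j+1)\eta-\eta .
$$

The maximum in $Y_l$ is therefore set by the terms with $k\ge j$, again with margin $\eta$.

Both margins persist for nearby configurations, uniformly in $\omega$. Pairs with $Y_l\ge2\tau$ remain above $\tau$ and do not contribute. Locally, then, $\Theta_i(y)$ is formed by taking maxima and infima of constants and shifted misfits $\pm\mu_k$ with $k\ge j$. Each has Lipschitz constant at most $2^{-j}$, and so does $\Theta_i(y)$. ∎

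Sort the electrons by the largest level at which they are rigid. Lemmas 3 and 4 then bound the mean cost of a label:

$$
\kappa\equiv\frac{\hbar^2}{2m^*N}\Big\langle\sum_i\int|\nabla\chi_i|^2dy\Big\rangle
\le CE_F\Big(\nu_0+\sum_{j=0}^{Q-1}4^{-j}\nu_{j+1}+4^{-Q}\Big)\lesssim\frac{E_F}{\sqrt\Gamma}. \tag{9}
$$

### F. The energy cost of a spin flip

We now prove the Theorem. Let $\Pi_i^\uparrow$ and $\Pi_i^\downarrow$ be the spin projectors, let $\sigma^-=|{\downarrow}\rangle\langle{\uparrow}|$, and set

$$
A_y=\sum_i\chi_i(y)\,\sigma_i^- .
$$

This operator preserves antisymmetry and the form domain of $H$. By Lemma 4(a),

$$
A_y^\dagger A_y=\sum_i\chi_i^2\Pi_i^\uparrow,\qquad A_yA_y^\dagger=\sum_i\chi_i^2\Pi_i^\downarrow .
$$

Define

$$
q_\uparrow=\frac1N\int\langle A_y^\dagger A_y\rangle dy,\qquad q_\downarrow=\frac1N\int\langle A_yA_y^\dagger\rangle dy .
$$

These are at most the fractions of up and down spins, respectively. By Lemma 4(b), $0\le1-q_\uparrow-q_\downarrow\le\nu_0$.

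Let $H\Psi=E\Psi$. The terms of $A_y\Psi$ are nonzero on disjoint sets of configurations, so there are no cross terms in its energy. The operator $A_y$ commutes with $U$ and $W$, and raises the Zeeman energy by $2h$. For the kinetic energy we use the standard localization identity

$$
|\nabla(\chi\Phi)|^2=\mathrm{Re}\,\nabla(\chi^2\Phi)^*\cdot\nabla\Phi+|\nabla\chi|^2|\Phi|^2
$$

with $\Phi=\Pi_i^\uparrow\Psi$. Summing over $i$, and testing the eigenvalue equation against $A_y^\dagger A_y\Psi$, gives

$$
\langle A_y\Psi|(H-E)|A_y\Psi\rangle=2h\|A_y\Psi\|^2+\frac{\hbar^2}{2m^*}\sum_i\langle\Psi|\,|\nabla\chi_i|^2\Pi_i^\uparrow|\Psi\rangle . \tag{10}
$$

The interaction does not appear on the right. It enters only through the bound (9).

Next we apply the energy–entropy balance argument (Fannes and Verbeure, 1977; Sewell, 1977). Give each energy difference $E_{m'}-E_m$ the weight

$$
\frac{e^{-E_m/T}}{NZ}\int|\langle m'|A_y|m\rangle|^2dy ,
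$$

where $Z$ is the partition function. The total weight is $q_\uparrow$. By (10), the first moment is at most $2hq_\uparrow+\kappa$. The weighted sum of $e^{-(E_{m'}-E_m)/T}$ is $q_\downarrow$. In particular, $q_\uparrow$ and $q_\downarrow$ can vanish only together, in which case $\nu_0=1$ and (1) follows from Lemma 3.

Otherwise, Jensen's inequality for $A_y$, and then for $A_y^\dagger$, gives

$$
Tq_\uparrow\ln\frac{q_\uparrow}{q_\downarrow}\le2hq_\uparrow+\kappa,\qquad
Tq_\downarrow\ln\frac{q_\downarrow}{q_\uparrow}\le-2hq_\downarrow+\kappa . \tag{11}
$$

Exponentiating and using $e^{-x}\ge1-x$, we find $|q_\downarrow-e^{-2h/T}q_\uparrow|\le\kappa/T$. It follows that

$$
\Big|P-\tanh\frac hT\Big|\le\frac{2\kappa}{T}+2\nu_0 .
$$

For $h\le T\ln\Gamma$ we have $1/T\lesssim1/(T+h)$, so (9) and Lemma 3 give (1).

For $h>T\ln\Gamma$, use the second inequality in (11). If $q_\downarrow>\kappa/h$, it implies $q_\downarrow\le e^{-h/T}\le1/\Gamma$. In either case,

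$$
1-P\le2\Big(\frac\kappa h+\frac1\Gamma+\nu_0\Big).
$$

Since $1-\tanh(h/T)\le2\Gamma^{-2}$ and $1/h\le2/(T+h)$, we again obtain (1). ∎

### G. Thermodynamic consequences

*Proof of Corollary 1.* Since $P=-\partial f/\partial h$, the left side of (2) is at most

$$
\int_0^h\min\Big\{2,\ \lambda+\frac{\lambda E_F}{h'}\Big\}dh'\le\lambda h+\lambda E_F\Big(2+\ln_+\frac{h}{\lambda E_F}\Big)\le\Delta .
$$

By continuity, (2) also holds at $T=0$.

Now choose $h=T\ln\Gamma$. Applying (2) at temperatures $T$ and $0$, and using $f(T,h)\le f(0,h)$, gives

$$
f(T,0)\le f(0,0)-h+T\ln\cosh\frac hT+2\Delta\le f(0,0)-T\ln2+3\Delta .
$$

The first inequality in (3) holds because the thermal energy is at least the ground state energy. ∎

*Proof of Corollary 2.* We have $v=\Gamma\,\partial f/\partial\Gamma$, at $T=0$ for almost every $\Gamma$. The integral in (4) is therefore the change in $f(T,0)-f(0,0)$ between $\Gamma=0$ and $\Gamma=\Gamma_1$. At $\Gamma_1$ we use (3). At $\Gamma=0$, the infinite 2D ideal Fermi gas has $s\le\pi^2T/3E_F$, so $f(0,0)-f(T,0)\le\pi^2T^2/6E_F$. ∎

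Werner *et al.* (2005) used the corresponding Maxwell relation in the Hubbard model, where it connects spin entropy to a decrease of double occupancy on heating.

## III. Relation to earlier theory and to experiment

### A. Explanations based on ring exchange

Semiclassical calculations (Roger, 1984; Chakravarty *et al.*, 1999) and path integral simulations (Bernu, Cândido, and Ceperley, 2001) give exchange energies that fall exponentially with $\sqrt{r_s}$. These are far smaller than $\Delta$, and we expect them to set the true scale. However, they describe specified tunneling processes in an assumed crystal.

Our bound is weaker in size, but it applies to the exact Gibbs state. It includes exchange cycles of every length and any defects that the state may contain. For comparison, one vacancy or interstitial per $\sqrt{r_s}$ electrons, moving with kinetic energy $E_F$, would already involve an energy per electron of order $E_F/\sqrt{r_s}$.

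### B. Exact results at strong coupling

Statistics is known to drop out of the leading energy in the strongly correlated limit (Lewin, 2018; Lewin, Lieb, and Seiringer, 2018). The trial states used there confine each electron to a small orbital, at a cost of at least the zero-point energy $\Omega\gg E_F$. They cannot distinguish free spins from a degenerate Fermi liquid. Equation (1) resolves the spins on a scale smaller than $\Omega$ by a factor of $\Gamma$, up to logarithms.

For classical charges, Faulhuber and Petersen (2026) prove uniqueness of the periodic minimizer. Muratov and Simon (2026) announce a direct proof of Coulomb crystallization, with a defect count linear in the excess energy for separated configurations. Lemmas 2 and 3 are auxiliary estimates of the same kind. The new steps here are the labels of Sec. II.E and the resulting control of the quantum spins.

### C. The phase diagram of a MOSFET

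Let $a_B=\hbar^2/m^*e^2$ and $\gamma=\sqrt3/2\pi$. The condition $\Gamma\ge\Gamma_0$ reads

$$
\frac{\Gamma_0a_B}{\gamma}\le a\le\frac{\gamma d^2}{\Gamma_0a_B}.
$$

This is a finite interval of densities, and it is nonempty only for $d\ge\Gamma_0a_B/\gamma$. It has the shape of the reentrant crystalline region sketched by Spivak *et al.* (2010), whose critical gate distance Valenti *et al.* (2025) have computed for a dual gate. For large $\Gamma_0$, the Theorem holds with a small error throughout this region, including its dipolar side.

### D. The polarizing field

Following Castaing and Nozières (1979), Spivak *et al.* distinguish a nearly ferromagnetic system from a nearly solid one. Only in the latter is the saturation field suppressed relative to $E_F$.

Equation (1) establishes this suppression at strong coupling. The Zeeman energy needed to reach any fixed polarization below one at $T=0$ is at most of order $E_Fr_s^{-1/2}$, up to logarithms. This remains true with disorder as large as $\Omega$.

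Our constants are not optimized. The result makes no numerical prediction for the experimental range $r_s\approx5$–$40$.

## IV. Conclusion

Given the universal optimality of the triangular lattice, the free-spin behavior behind the electronic Pomeranchuk effect follows from the Hamiltonian. It holds uniformly in the system size, on energy scales that become arbitrarily small compared with $E_F$. Several questions remain open.

(i) We have not proved exponentially small exchange, or long-range crystalline order. Both appear to require a sharper bound on defects than the energy estimate provides.

(ii) Equation (1) has an additive error. It determines the magnetization curve, but not the strictly linear susceptibility at $h\to0$.

(iii) Equation (4) proves that heating lowers the interaction energy at some couplings. It does not locate them, although one expects most of the effect near the melting transition.

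(iv) The results concern equilibrium. A microscopic derivation of their effect on the resistivity is still needed.
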